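# A short proof of the error asymptotics in universal Neyman–Pearson classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boroumand and Guillén i Fàbregas introduced a classifier for a known null distribution and an alternative seen only through training data. They showed that, with enough training data, it attains both the error exponents and the $n^{-1/2}$ prefactors of the likelihood ratio test. We give a short, elementary proof that treats the two errors together. A divergence identity and Pinsker's inequality show that the rate function grows quadratically on each error region. Each error probability is then a Riemann sum, and dominated convergence finishes the proof. The argument works for every training ratio above the critical one and yields the constants. It also supplies a correction that the original statement needs in the lattice case.

## 1. Introduction

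### Setting

Let $P_0,P_1$ be strictly positive distributions on $\{1,\dots,d\}$. We write $D$ for relative entropy in nats, $\|\cdot\|$ for the $\ell^1$ norm, and $\langle S,g\rangle=\sum_jS(j)g(j)$. Fix
$$0<E_0<D(P_1\|P_0),\qquad \alpha>0,\qquad 0\le\beta\le1 .$$
Larger values of $E_0$ are degenerate and are treated in §4.3.

Let $T$ be the type of $n$ i.i.d. test samples. Let $\hat R$ be the type of $k=\alpha n+O(1)$ i.i.d. training samples from $P_1$, independent of the test samples. Smooth it to
$$R=(1-\delta_n)\hat R+\delta_n/d,\qquad 0<\delta_n=O(1/n).$$
For any distributions $T$ and $R$ with $R>0$, put
$$F(R)=\min\{D(S\|R):D(S\|P_0)\le E_0\},$$
$$a=D(T\|P_0)-E_0,\qquad b=D(T\|R)-F(R),\qquad G=a-\beta b .$$
The classifier of [1] decides for $P_1$ exactly when $G\ge0$. Its error regions are therefore the sets of pairs
$$A_0=\{(T,R):G\ge0\},\qquad A_1=\{(T,R):G<0\}.$$
Its error probabilities are $\epsilon_i=\mathbb P_i((T,R)\in A_i)$, where the test samples have law $P_i$ under $\mathbb P_i$.

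### Previous results

Hoeffding [3] showed that $E_1:=F(P_1)$ is the best type-II exponent compatible with type-I exponent $E_0$. His test, the case $\beta=0$, attains it without knowledge of $P_1$. The likelihood ratio test, which needs $P_1$, has errors of order $n^{-1/2}e^{-nE_i}$ by the Bahadur–Rao theorem [4].

The main result of Boroumand and Guillén i Fàbregas [1, Theorems 1–3] is that their classifier matches this. They state
$$\epsilon_i=(c_i+o(1))\,n^{-1/2}e^{-nE_i},\qquad 0<c_i<\infty, \tag{1}$$
for $i=0$ whenever $\beta>0$, and for $i=1$ whenever $\alpha$ exceeds a finite threshold. The journal version is [2]; theorem numbers and comparisons here refer to [1].

Theirs is the only proof I know. It runs through nine appendices (A–D and F–J). It uses a sum-to-integral theorem of Reeds [5], the sharp large deviation theorem of Iltis [6], Berge's maximum theorem, Dini's theorem, and a second-order sensitivity analysis of two nested optimization problems. The sum-to-integral step is accurate only up to bounded factors, so that argument determines the order of $\epsilon_i$ but not a limiting constant.

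### The theorem

Let $Q$ be the minimizer defining $F(P_1)$, and put
$$\ell=\log(P_1/P_0)-\langle Q,\log(P_1/P_0)\rangle .$$
Let $H$ be the closed subgroup of $\mathbb R$ generated by the differences $\ell(j)-\ell(1)$. There are two cases.

- *Non-lattice:* $H=\mathbb R$. This is the generic case for $d\ge3$. Put $\theta_n=0$.
- *Lattice:* $H=h\mathbb Z$ with $h>0$. Let $\theta_n\in[0,h)$ be the residue of $n\ell(1)$ modulo $h$.

Define the excess rates and the critical ratio by
$$J_i(T,R)=D(T\|P_i)-E_i+\alpha D(R\|P_1),\qquad \alpha^*=\inf\{\alpha\ge0:J_1\ge0\text{ on }A_1\}.$$
Finally, let $p=\min_jP_1(j)$.

**Theorem.**

**(a)** *We have $\alpha^*\le K:=2(1+E_1)/p^2$. If $\alpha<\alpha^*$, then $\limsup_n-\frac1n\log\epsilon_1<E_1$.*

**(b)** *Suppose that $i=0$ and $\beta>0$, or that $i=1$ and $\alpha>\alpha^*$. In the non-lattice case, (1) holds. In the lattice case, (1) holds along every sequence of $n$ on which $\theta_n$ converges, with $c_i$ depending on the limit. In both cases*
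$$\epsilon_i=\Theta\big(n^{-1/2}e^{-nE_i}\big),$$
*and in particular the error exponent is $E_i$.*

### What is new

The main contribution is the proof in §§2–3. It uses none of the machinery listed above and no lemma from [1].

No strength is lost. By (a), any threshold for which the result of [1] holds is at least $\alpha^*$. The qualification in the lattice case is necessary: §4.1 shows that (1), read literally, fails for every binary pair $P_0,P_1$. As a by-product, §4.2 gives the non-lattice constants in closed form. The other results of [1] (its particular bounds on the threshold, the Stein regime and the sequential test) are not treated here.

### Tools

Besides calculus and dominated convergence, we use two textbook facts [9]. For $P>0$,
$$\tfrac12\|S-P\|^2\le D(S\|P)\le\sum_j\frac{(S(j)-P(j))^2}{P(j)}. \tag{2}$$
The left inequality is Pinsker's. Also, $m$ i.i.d. samples from $P$ have a given type $S$ with probability $\rho_m(S)e^{-mD(S\|P)}$, where
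$$(m+1)^{-d}\le\rho_m(S)\le1,\qquad \rho_m(S)\sim(2\pi m)^{-(d-1)/2}\prod_jS(j)^{-1/2}. \tag{3}$$
The last relation is Stirling's formula. It is uniform when the entries of $S$ are bounded away from zero.

Throughout, $n$ is large, and $c,C$ denote positive constants independent of $n,T,R$.

## 2. Quadratic growth on the error regions

We start from a form of the classical Pythagorean identity for I-projections (cf. [7]).

**Lemma 1.** *For each $R>0$, the minimum $F(R)$ is attained at a unique $Q_R$. Moreover, $Q_R\propto P_0^{1-s_R}R^{s_R}$ for some $s_R\in(0,1]$, and*
$$(1-s_R)\,a+s_R\,b=D(T\|Q_R)\quad\text{for all }T. \tag{4}$$
*For $R$ near $P_1$, we have $s_R<1$ and $D(Q_R\|P_0)=E_0$, and both $s_R$ and $Q_R$ are smooth in $R$.*

*Proof.* If $D(R\|P_0)\le E_0$, take $s_R=1$ and $Q_R=R$.

Otherwise, let $S_t\propto P_0^{1-t}R^t$. For $t>0$,
$$\frac{d}{dt}D(S_t\|P_0)=t\operatorname{Var}_{S_t}\log(R/P_0)>0 .$$
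So $D(S_t\|P_0)=E_0$ for a unique $t=s_R\in(0,1)$, which is smooth in $R$ by the implicit function theorem. Put $Q_R=S_{s_R}$. The expression
$$(1-s_R)D(T\|P_0)+s_RD(T\|R)-D(T\|Q_R)$$
does not depend on $T$. Evaluating it at $T=Q_R$ gives (4) with $D(Q_R\|R)$ in place of $F(R)$. That identity shows that $D(T\|R)>D(Q_R\|R)$ whenever $a\le0$ and $T\ne Q_R$. Hence $Q_R$ is the unique minimizer. ∎

Put $\kappa_R=s_R+\beta(1-s_R)\in(0,1]$. Inserting $\beta b\le a$ in (4) gives $\beta D(T\|Q_R)\le\kappa_Ra$. Inserting $a<\beta b$ gives $D(T\|Q_R)\le\kappa_Rb$. Therefore
$$a\ge\beta D(T\|Q_R)\ \text{ on }A_0,\qquad b\ge D(T\|Q_R)\ \text{ on }A_1. \tag{5}$$

**Lemma 2.** *We have $\alpha^*\le K$. Under the hypothesis of part (b),*
$$J_i\ge c\big(\|T-Q\|^2+\|R-P_1\|^2\big)\quad\text{on }A_i. \tag{6}$$

*Proof.* Put $t=\|T-Q_R\|$ and $r=\|R-P_1\|$. Since $Q_R$ is smooth near $P_1$ and bounded everywhere, $\|T-Q\|\le t+Cr$. So (6) will follow from $J_i\ge c(t^2+r^2)$.

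On $A_0$, (5) and Pinsker's inequality give $J_0\ge(\beta t^2+\alpha r^2)/2$, as required.

On $A_1$, use $E_1\le D(Q_R\|P_1)$ to get
$$D(T\|P_1)-E_1\ \ge\ D(T\|P_1)-D(Q_R\|P_1)\ =\ b+\langle T-Q_R,\log(R/P_1)\rangle .$$
If $r\le p$, then $R(j)$ and $P_1(j)$ differ by at most $r/2$ and are both at least $p/2$. Hence $|\log(R/P_1)|\le r/p$, and by (5) the right side is at least
$$t^2/2-tr/p\ \ge\ t^2/4-r^2/p^2 .$$
If $r>p$, the left side is at least $-E_1\ge t^2/4-(1+E_1)r^2/p^2$, because $t\le2$. Since $r^2\le2D(R\|P_1)$, both cases give
$$D(T\|P_1)-E_1+K\,D(R\|P_1)\ge t^2/4\quad\text{on }A_1. \tag{7}$$
Thus $\alpha^*\le K$.

If $\alpha>\alpha^*$, the definition of $\alpha^*$ gives $(\alpha-\alpha^*)D(R\|P_1)\le J_1$ on $A_1$. Then $r^2\le CJ_1$ by Pinsker's inequality, and $t^2\le CJ_1$ by (7). ∎

**Proof of part (a).** It remains to treat $\alpha<\alpha^*$. Some point of $A_1$ then has $J_1=-\eta<0$. The function $F$ is continuous, since $|F(R)-F(R')|\le\max_j|\log(R(j)/R'(j))|$. So $A_1$ is relatively open. Approximating the point by types and applying (3) gives $\epsilon_1\ge e^{-n(E_1-\eta+o(1))}$. ∎

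## 3. Proof of part (b)

Work along a sequence of $n$ on which $\theta_n\to\theta$. In the non-lattice case, take the full sequence. It suffices to show that $\sqrt n\,e^{nE_i}\epsilon_i$ has a positive finite limit determined by $\theta$. The $\Theta$ estimate then follows, because every subsequence has a further subsequence on which $\theta_n$ converges.

Write $s=s_{P_1}$, $\kappa=\kappa_{P_1}$, $\tau_0=s$ and $\tau_1=s-1$. By Lemma 1, $\log(Q/P_i)-\tau_i\ell$ is constant. Averaging under $Q$ shows that this constant is $E_i$. Hence
$$D(T\|P_i)-E_i=\tau_i\langle T,\ell\rangle+D(T\|Q). \tag{8}$$
Taking $T=Q$ in (4) gives $D(Q\|R)-F(R)=D(Q\|Q_R)/s_R$. Together with (8), this yields
$$G=\kappa\langle T,\ell\rangle+(1-\beta)D(T\|Q)+\beta\Big\langle T-Q,\log\frac R{P_1}\Big\rangle-\frac\beta{s_R}D(Q\|Q_R). \tag{9}$$
The last three terms are smooth near $(Q,P_1)$ and vanish there together with their first derivatives.

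### Step 1. The error probability as a Riemann sum

We magnify the direction $\ell$ by $n$ and the other directions by $\sqrt n$. This is the usual scaling for Laplace's method at a boundary point (cf. [6, 8]). Let $\sigma^2=\langle Q,\ell^2\rangle>0$, and define the Euclidean spaces
$$U=\{u:\langle Q,u\rangle=\langle Q,u\ell\rangle=0\},\qquad |u|^2=\langle Q,u^2\rangle,$$
$$V=\{v:\langle P_1,v\rangle=0\},\qquad |v|^2=\langle P_1,v^2\rangle .$$
Their dimensions are $d-2$ and $d-1$. Give $(T,R)$ the coordinates $\xi=(x,u,v)\in\mathbb R\times U\times V$ defined by
$$T=Q\Big(1+\frac{x\ell}{n\sigma^2}+\frac u{\sqrt n}\Big),\qquad R=P_1\Big(1+\frac v{\sqrt n}\Big).$$
In particular, $x=n\langle T,\ell\rangle$.

Let $\Gamma_n$ be the set of $\xi$ for which $nT$ and $k\hat R$ are integer vectors, with negative entries allowed. It is a product of two translated lattices.

- The $v$-factor is a translate of a fixed lattice scaled by $(1-\delta_n)\sqrt n/k\sim1/(\alpha\sqrt n)$.
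- The $(x,u)$-factor is a translate of $\{(x,y/\sqrt n):(x,y)\in\Lambda\}$, where
$$\Lambda=\{(x,y)\in\mathbb R\times U:\ Q\cdot(x\ell/\sigma^2+y)\in\mathbb Z^d\}$$
is a fixed lattice of full rank.

The cell volume $\omega_n$ of $\Gamma_n$ therefore satisfies $\sqrt n/\omega_n\sim Cn^{d-1}$.

The set $\Gamma_n$ lies in $(\theta_n+H)\times U\times V$. We claim that it comes within $o(1)$ of every point of this set, uniformly.

The first coordinates of points of $\Lambda$ are the numbers $\langle m,\ell\rangle$ with $m\in\mathbb Z^d$ and $\sum_jm_j=0$. These are dense in $H$. Every point of $H\times U$ lies within a fixed distance $L$ of $\Lambda$. Given $\eta>0$, choose finitely many vectors of $\Lambda$ whose first coordinates come within $\eta$ of every point of $H\cap[-L,L]$. Adding one of them to the nearby lattice point makes the error at most $\eta$ in $x$ and at most some $C_\eta$ in $y$. After rescaling, the error is at most $\eta+C_\eta/\sqrt n$. The $v$-factor has mesh $O(n^{-1/2})$, so the claim follows.

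Let $\pi_n\xi$ be the point of $\Gamma_n$ nearest to $\xi$, and let $\bar x$ be the point of $\theta+H$ nearest to $x$. Thus $\bar x=x$ in the non-lattice case. By the claim,
$$|\pi_n\xi-\xi|\le C,\qquad \pi_n\xi\to(\bar x,u,v)\quad\text{for almost every }\xi. \tag{10}$$

If $\xi\in\Gamma_n$ comes from two types and $(T,R)\in A_i$, put
$$f_n(\xi)=\frac{\sqrt n}{\omega_n}\,\rho_n(T)\rho_k(\hat R)\,\exp\!\big(-n[D(T\|P_i)-E_i]-kD(\hat R\|P_1)\big).$$
Put $f_n=0$ elsewhere on $\Gamma_n$. Each fibre of $\pi_n$ has volume $\omega_n$, so we have the exact formula
$$\sqrt n\,e^{nE_i}\epsilon_i=\int f_n(\pi_n\xi)\,d\xi. \tag{11}$$

### Step 2. Domination

By convexity, $D(R\|P_1)\le D(\hat R\|P_1)+C\delta_n$. Hence, wherever $f_n\ne0$,
$$f_n\le Cn^{d-1}\rho_n(T)\rho_k(\hat R)\,e^{-nJ_i}.$$
Fix a small $\eta>0$. If $J_i\le\eta$, then (6) keeps the entries of $T$ and $\hat R$ away from zero, and (3) gives $n^{d-1}\rho_n(T)\rho_k(\hat R)\le C$. If $J_i>\eta$, then $n^{d-1}\le Ce^{nJ_i/2}$. In either case, $f_n\le Ce^{-nJ_i/2}$.

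By (6), $|u|^2+|v|^2\le CnJ_i$. By (8),
$$\tau_ix=nJ_i-nD(T\|Q)-n\alpha D(R\|P_1),$$
so (2) and (6) also give $|x|\le CnJ_i$. Thus $f_n(\xi)\le Ce^{-c|\xi|}$ on $\Gamma_n$. By (10), the integrand in (11) obeys an integrable bound of the same form.

### Step 3. The pointwise limit

Consider the pairs $(T,R)$ with coordinates $\pi_n\xi\to(\bar x,u,v)$. They tend to $(Q,P_1)$, so they come from types for large $n$. By (3), the factor in front of the exponential in $f_n$ tends to a constant $B>0$. By (8), Taylor's theorem and $\hat R=R+O(1/n)$, the exponent tends to
$$-\tau_i\bar x-\tfrac12|u|^2-\tfrac\alpha2|v|^2 .$$
It remains to see that the classifier's decision stabilizes. By (9), $nG\to\kappa\bar x+W(u,v)$, where
$$W(u,v)=\tfrac{1-\beta}2|u|^2+\beta\langle Q,uv\rangle-\beta q(v) \tag{12}$$
and $q$ is a quadratic form, which we need not compute.

*Suppose $d\ge3$.* Then $W\not\equiv0$. Indeed, take $0\ne u\in U$. If $\beta<1$, then $W(u,0)\neq0$. If $\beta=1$, the mixed term is nonzero at $v=u-\langle P_1,u\rangle$. The level sets of $W$ are therefore null. So, up to a null set, the decision is eventually $P_1$ on $\Omega_0=\{\kappa\bar x+W>0\}$ and eventually $P_0$ on its complement $\Omega_1$.

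*Suppose $d=2$.* This is a lattice case. At most two distributions $S$ satisfy $D(S\|P_0)=E_0$, so by continuity $Q_R=Q$ near $P_1$. Also, $T-Q$ is a fixed vector times $\langle T,\ell\rangle$. Hence (9) reads $G=(\kappa+o(1))\langle T,\ell\rangle$. Write $\bar x=\theta+mh$. For large $n$ we have $n\langle T,\ell\rangle=\theta_n+mh$, which is nonnegative exactly when $m\ge0$. So the same conclusion holds with $\Omega_0=\{\bar x\ge\theta\}$.

Dominated convergence in (11) now gives
$$\sqrt n\,e^{nE_i}\epsilon_i\ \longrightarrow\ c_i=B\int_{\Omega_i}\exp\!\Big(-\tau_i\bar x-\tfrac12|u|^2-\tfrac\alpha2|v|^2\Big)\,d\xi<\infty. \tag{13}$$
Both $\Omega_0$ and $\Omega_1$ have positive measure, as one sees by keeping $(u,v)$ bounded and letting $x\to\pm\infty$. Hence $c_i>0$. This completes the proof of the theorem. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

### 4.1 The lattice qualification is necessary

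Let $d=2$. The $x$-integral in (13) is a geometric series, so $c_i=C_ie^{-\tau_i\theta}$ with $C_i>0$ independent of $\theta\in[0,h]$. This is strictly monotone in $\theta$.

Since $\langle Q,\ell\rangle=0$, we have $|\ell(1)|=Q(2)h\in(0,h)$. As $\theta_{n+1}-\theta_n\equiv\ell(1)\pmod h$, the sequence $\theta_n$ has at least two limit points. So $\sqrt n\,e^{nE_i}\epsilon_i$ does not converge. The likelihood ratio test shows the same oscillation [4].

### 4.2 The constants in the non-lattice case

Let $\Pi$ be the orthogonal projection of $L^2(Q)$ onto $U$. Let $\mu_1,\dots,\mu_{d-1}$ be the eigenvalues of the quadratic form $v\mapsto|\Pi v|^2$ on the Euclidean space $V$. Then
$$c_0=\frac{(\kappa/\beta)^{(d-2)/2}}{s\,\sigma\sqrt{2\pi}},\qquad c_1=\frac{\kappa^{(d-2)/2}}{(1-s)\,\sigma\sqrt{2\pi}}\prod_j\Big(1-\frac{\beta(1-s)\mu_j}\alpha\Big)^{-1/2}. \tag{14}$$
In particular, the constants depend on $\beta$, and $c_1$ also depends on $\alpha$ when $\beta>0$. For $\beta=1$, $c_0$ is exactly the Bahadur–Rao constant of the likelihood ratio test, and $c_1$ tends to the corresponding constant as $\alpha\to\infty$.

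*Proof.* We compute $B$, then $q$, then the integral.

In the norm $(\sum_jm_j^2/P(j))^{1/2}$, the integer vectors with zero sum form a lattice of cell volume $\prod_jP(j)^{-1/2}$. This follows from the Gram determinant of the basis $e_j-e_d$. Hence
$$\omega_n\sim\sigma\,n^{-(d-2)/2}(\sqrt n/k)^{d-1}\prod_j\big(Q(j)P_1(j)\big)^{-1/2},\qquad B=\frac{\alpha^{(d-1)/2}}{(2\pi)^{d-1}\sigma}.$$

Next, write $Q_R=Q(1+g/\sqrt n+o(n^{-1/2}))$. By Lemma 1,
$$\log(Q_R/Q)=s_R\log(R/P_1)+(s_R-s)\ell+\text{const},$$
so $g-sv\in\operatorname{span}(1,\ell)$. The constraints $\sum_jQ_R(j)=1$ and $D(Q_R\|P_0)=E_0$ give $g\in U$, by (8). Thus $g=sw$ with $w=\Pi v$, and $q(v)=s|w|^2/2$.

Integrating over $x$ in (13) produces the factor $e^{\tau_iW/\kappa}/|\tau_i|$. Completing squares in (12) gives
$$|u|^2-\frac{2\tau_0W}\kappa=\frac\beta\kappa|u-sw|^2,$$
$$|u|^2-\frac{2\tau_1W}\kappa=\frac1\kappa\big|u+\beta(1-s)w\big|^2-\beta(1-s)|w|^2 .$$
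Gaussian integration over $u$ and then $v$ gives (14). The numbers $1-\beta(1-s)\mu_j/\alpha$ are positive because (13) is finite. ∎

### 4.3 The degenerate range of $E_0$

Suppose $E_0>0$ and $E_0\ge D(P_1\|P_0)$. Then $E_1=0$ and $Q=P_1$. By (5), the classifier decides for $P_0$ whenever $a<0$. The law of large numbers, or the central limit theorem in the case of equality, gives $\liminf\epsilon_1\ge\frac12$. So the type-II exponent is trivially $E_1$, and (1) is false for $i=1$.

Now let $i=0$ and $\beta>0$. If $E_0>D(P_1\|P_0)$, the proof of (6) still applies, and $A_0$ avoids a neighbourhood of $(P_1,P_1)$. So $J_0\ge c>0$ on $A_0$, and $\epsilon_0$ is exponentially smaller than (1) asserts.

If $E_0=D(P_1\|P_0)$, part (b) remains true for $i=0$, with $s=1$. Near $P_1$, the equation $D(S_t\|P_0)=E_0$ has a smooth solution $t(R)$ near $1$, and $s_R=\min\{t(R),1\}$. Thus $Q_R$ is Lipschitz near $P_1$, which is all that Lemma 2 requires. Steps 1 and 2 are unchanged.

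Step 3 is applied separately on the half-spaces $\langle P_1,v\ell\rangle>0$ and $\langle P_1,v\ell\rangle<0$, on each of which $q$ is a quadratic form. For $d\ge3$ nothing else changes. For $d=2$, on the first half-space $Q_R=Q$ for large $n$, as before. On the second, $Q_R=R$ and $W=-\beta|v|^2/2$, so the null-set argument applies.
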